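\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{openq}[theorem]{Open Question}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem*{coroE}{Corollary E}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dH}{d_{\mathcal H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
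\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Best}{Best}

\begin{document}

\begin{center}
{\LARGE\bfseries Uniqueness of best approximating polytopes\\[4pt] for typical convex bodies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Gruber and Kenderov proved in 1982 that a typical planar convex body, in the sense of Baire category, has unique best approximating polygons in both the Hausdorff and the symmetric difference metrics. We examine this theorem in dimension $d\ge 3$. For the Hausdorff metric it is false: a typical body has, for infinitely many $N$, a continuum of best approximating polytopes with $N$ vertices, and likewise with $N$ facets. For the symmetric difference metric it is true when facets are counted. When vertices are counted, it is true for the $L_p$ metric of support functions exactly when $p<\infty$. For the symmetric difference metric with vertices counted, we obtain only a partial result.
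\end{abstract}

\tableofcontents

\section{Introduction}

Let $\K^d$ be the space of nonempty compact convex subsets of $\R^d$, and let $\K^d_d$ consist of those with interior points, the \emph{convex bodies}. The error made in replacing a convex body by a polytope is usually measured by the \emph{Hausdorff distance} or by the \emph{symmetric difference metric},
\[
\dH(K,L):=\max_{u\in S^{d-1}}|h_K(u)-h_L(u)|,\qquad \Delta(K,L):=\vol(K\,\triangle\,L),
\]
where $h_K$ is the support function of $K$. The former is the endpoint $p=\infty$ of the scale
\[
\delta_p(K,L):=\|h_K-h_L\|_{L^p(S^{d-1})},\qquad 1\le p\le\infty,
\]
studied in \cite{MV75,Vit85}. At the other endpoint, $\delta_1$ is a multiple of Florian's mean width metric \cite{Flo89}.

The complexity of a polytope also has two standard measures. For $N\ge d+1$, let $\V_N$ be the set of polytopes with at most $N$ vertices, and let $\F_N$ be the set of $d$-dimensional polytopes with at most $N$ facets.

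\begin{defn}
For a distance $\delta$, a class of polytopes $\mathcal P$ and $C\in\K^d_d$, the set of best approximations of $C$ is
\[
\Best_\delta(C;\mathcal P):=\{P\in\mathcal P:\ \delta(C,P)\le\delta(C,Q)\text{ for all }Q\in\mathcal P\}.
\]
\end{defn}

Much is known about the size of the optimal error; see \cite{Gru93a,Lud99,PSW21,GHK26}. Less is known about the set of optimizers. It need not be a single polytope, as the ball shows. Gruber and Kenderov \cite{GK82} proved, however, that in the plane this is exceptional: for both $\dH$ and $\Delta$, a \emph{typical} convex body has exactly one best approximating $N$-gon for each $N$. Here a property is typical if it fails only on a meager subset of $\K^d_d$. Related planar results are due to Kenderov \cite{Ken83} and Zhivkov \cite{Zhi82}, and the subject is surveyed in \cite{Gru93a,Gru93b}. To our knowledge, the higher-dimensional case has not been decided for either metric. There are two things to ask when $d\ge3$:
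\begin{enumerate}[(1)]
\item does a typical convex body have unique best approximating polytopes, and
\item does the answer depend on the metric?
\end{enumerate}
We show that the answer to (1) is no for the Hausdorff distance, and that the answer to (2) is yes. \emph{Throughout the paper, $d\ge3$.}

Section \ref{sec:background} collects the facts about Baire category and best approximation that we need. Section \ref{sec:integral} contains the positive results, beginning with the symmetric difference metric.

\begin{theoremA}
A typical $C\in\K^d_d$ has the following properties for every $N\ge d+1$.
\begin{enumerate}[(i)]
\item $\Best_\Delta(C;\F_N)$ consists of one polytope.
\item There is exactly one polytope of largest volume in $\V_N$ contained in $C$, and exactly one polytope of smallest volume in $\F_N$ containing $C$.
\end{enumerate}
\end{theoremA}

The proof moves $C$ a short way toward one of its best approximations along a chain of inclusions. This forces all best approximations to cut $\partial C$ in the same set, and their facets can be recovered from that set. A dual argument recovers vertices for the mean width metric, which is the substantial case of the next result.

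\begin{theoremB}
Let $1\le p<\infty$. For a typical $C\in\K^d_d$ and every $N\ge d+1$, the set $\Best_{\delta_p}(C;\V_N)$ consists of one polytope.
\end{theoremB}

For $\Delta$ and the class $\V_N$ we fall short of uniqueness. We prove that all best approximations of a typical body share the hyperplanes of those facets that cross $\partial C$ (Proposition \ref{prop:crossing}), and leave the rest as Open Question \ref{q:vertices}.

In Section \ref{sec:hausdorff} we turn to the Hausdorff distance. Here the bodies satisfying the conclusion of the planar theorem form a meager set, and the typical behavior is irregular in $N$.

\begin{theoremC}
A typical $C\in\K^d_d$ has both of the following properties.
\begin{enumerate}[(i)]
\item For infinitely many $N$, the set $\Best_{\dH}(C;\V_N)$ contains a polytope with $N$ vertices that remains a best approximation under all sufficiently small displacements of $N-3$ of its vertices.
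\item For infinitely many $N$, the set $\Best_{\dH}(C;\V_N)$ consists of one polytope.
\end{enumerate}
Moreover, for each $N\ge d+1$, the non-uniqueness in (i) occurs on a nonempty open subset of $\K^d_d$.
\end{theoremC}

The reason is that the obstruction to a smaller error can be confined to one cycle of edges. In a polygon the only cycle passes through every vertex, while in higher dimensions it may be a triangle. Counting facets does not restore uniqueness.

\begin{theoremD}
For a typical $C\in\K^d_d$, the set $\Best_{\dH}(C;\F_N)$ contains a continuum of polytopes for infinitely many $N$.
\end{theoremD}

Since $\K^d_d$ is a Baire space, Theorems B and C immediately give the following.

\begin{coroE}
Let $1\le p\le\infty$. A typical $C\in\K^d_d$ has a unique best $\delta_p$-approximation in $\V_N$ for every $N$ if and only if $p<\infty$.
\end{coroE}

\section{Background on category and best approximation}\label{sec:background}

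\subsection{Typical convex bodies}

Convergence in $\K^d$ always refers to $\dH$, and $B$ is the Euclidean unit ball. By the Blaschke selection theorem, $\K^d_d$ is locally compact, hence a Baire space. The class $\V_N$ is closed in $\K^d$, and $\F_N$ is closed in $\K^d_d$. A body is \emph{strictly convex} if its boundary contains no segment, and \emph{smooth} if each boundary point has only one outer unit normal. We use two classical results.

\begin{prop}[Klee \cite{Kle59}, Gruber \cite{Gru77}]\label{prop:klee}
A typical convex body is smooth and strictly convex.
\end{prop}

\begin{prop}[Fort \cite{For51}]\label{prop:fort}
Let $X$ and $Y$ be metric spaces, and let $\Phi$ be an upper semicontinuous map from $X$ to the nonempty compact subsets of $Y$. Then $\Phi$ is lower semicontinuous outside a meager subset of $X$.
\end{prop}

We also record an elementary fact about convex hypersurfaces.

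\begin{lemma}\label{lem:flat}
Let $G\subseteq\R^k$ be closed and convex with nonempty interior, and let $U$ be a nonempty relatively open subset of $\partial G$. If finitely many hyperplanes cover $U$, then $U$ contains a $(k-1)$-dimensional ball.
\end{lemma}

\begin{proof}
After shrinking $U$, we may assume it is the graph of a continuous function on an open subset of $\R^{k-1}$. The hyperplanes give a cover of this open set by finitely many relatively closed sets, one of which contains a ball. Over that ball the graph lies in a single hyperplane, so the function is affine there.
\end{proof}

\subsection{Existence and stability}

In this subsection $(\delta,\mathcal P)$ is one of $(\Delta,\F_N)$, $(\Delta,\V_N)$, or $(\delta_p,\V_N)$ with $1\le p\le\infty$. We write $\Best(C)$ when the pair is understood.

\begin{lemma}\label{lem:usc}
The set $\Best(C)$ is nonempty for every $C\in\K^d_d$. If $C_m\to C$ in $\K^d_d$ and $P_m\in\Best(C_m)$, then a subsequence of $(P_m)$ converges to an element of $\Best(C)$.
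\end{lemma}

\begin{proof}
By continuity of $\delta$, both claims follow once we show that, when $C_m\to C$, any sequence $P_m\in\mathcal P$ with
\[
\limsup_m\delta(C_m,P_m)\le\inf_{P\in\mathcal P}\delta(C,P)
\]
has a subsequence converging in $\mathcal P$.

For $\delta=\delta_p$, the integrals $\int|h_{P_m}|$ over $S^{d-1}$ are bounded. If $x\in P_m$, then $\int|h_{P_m}|\ge\int\max\{\ip xu,0\}\,du$, which is a fixed positive multiple of $|x|$. So the $P_m$ are uniformly bounded, and the selection theorem applies.

For $\delta=\Delta$, the infimum is less than $\vol(C)$, since $C$ contains a simplex. As $\Delta(C_m,P_m)\ge\vol(C_m)-\vol(C_m\cap P_m)$, the volumes of $C_m\cap P_m$ are eventually bounded away from zero. Along a subsequence these sets converge to a convex body, so the $P_m$ eventually contain a fixed ball. Their volumes are bounded, so they are uniformly bounded, and a further subsequence converges to a convex body, which lies in $\mathcal P$.
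\end{proof}

\begin{defn}
A body $C$ is \emph{stable} for $(\delta,\mathcal P)$ if, for every $Q\in\Best(C)$ and every sequence $C_m\to C$ in $\K^d_d$, there are $Q_m\in\Best(C_m)$ with $Q_m\to Q$.
\end{defn}

Lemma \ref{lem:usc} says that $C\mapsto\Best(C)$ is upper semicontinuous with nonempty compact values. By Proposition \ref{prop:fort}, once $\delta$ is fixed, a typical body is stable for all $N$ at once.

\subsection{Moving a body toward a best approximation}

The following observation is standard in the study of nearest points, and goes back at least to Stechkin \cite{Ste63}.

\begin{lemma}\label{lem:between}
Let $P\in\Best(C)$, and let $C'\in\K^d_d$ satisfy
\begin{equation}\label{eq:between}
\delta(C,P)=\delta(C,C')+\delta(C',P).
\end{equation}
Then every $Q'\in\Best(C')$ belongs to $\Best(C)$ and satisfies
\[
\delta(C,Q')=\delta(C,C')+\delta(C',Q'),\qquad \delta(C',Q')=\delta(C',P).
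\]
\end{lemma}

\begin{proof}
Equality must hold throughout
\[
\delta(C,P)\le\delta(C,Q')\le\delta(C,C')+\delta(C',Q')\le\delta(C,C')+\delta(C',P)=\delta(C,P).\qedhere
\]
\end{proof}

For every $\delta_p$, the bodies $C'=(1-s)C+sP$ with $0<s<1$ satisfy \eqref{eq:between}. For $\Delta$ and $\delta_1$ we use bodies comparable to $C$ under inclusion. Cutler and Deaton \cite{CD25} describe these two metrics as the least total variation of volume, respectively of a multiple of mean width, along chains of comparable convex sets. The chains we need are
\begin{equation}\label{eq:chains}
C\supseteq C'\supseteq C\cap P\subseteq P\quad\text{for }\Delta,\qquad
C\subseteq C'\subseteq\conv(C\cup P)\supseteq P\quad\text{for }\delta_1.
\end{equation}
Any such $C'$ satisfies \eqref{eq:between}. Indeed, in the first case $\mathbf 1_{C'}$ lies pointwise between $\mathbf 1_C$ and $\mathbf 1_P$, and in the second $h_{C'}$ lies pointwise between $h_C$ and $h_P$.

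Below, whenever we apply stability to a family $C_s\to C$, the parameter $s$ runs through a sequence in $(0,1)$ tending to $0$.

\section{Uniqueness for integral metrics}\label{sec:integral}

\subsection{The symmetric difference metric}

\begin{defn}
A facet of a $d$-polytope $P$ \emph{crosses} $\partial C$ if it meets both $\inte C$ and $\R^d\setminus C$. The half-space that contains $P$ and is bounded by the hyperplane of such a facet is a \emph{crossing half-space} of $P$.
\end{defn}

\begin{prop}\label{prop:crossing}
Let $\mathcal P$ be $\F_N$ or $\V_N$, and let $C$ be strictly convex and stable for $(\Delta,\mathcal P)$. Then all elements of $\Best_\Delta(C;\mathcal P)$ have the same crossing half-spaces.
\end{prop}

\begin{proof}
Let $P,Q\in\Best(C)$. As in the proof of Lemma \ref{lem:usc}, both meet $C$ in a set of positive volume. We first show that
\begin{equation}\label{eq:trace}
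\partial C\cap\inte Q\subseteq P.
\end{equation}
Put $C_s:=(1-s)C+s(C\cap P)$, and choose $Q_s\in\Best(C_s)$ with $Q_s\to Q$. By \eqref{eq:chains} and Lemma \ref{lem:between},
\[
|\mathbf 1_C-\mathbf 1_{Q_s}|=|\mathbf 1_C-\mathbf 1_{C_s}|+|\mathbf 1_{C_s}-\mathbf 1_{Q_s}|\quad\text{almost everywhere},
\]
so $(C\setminus C_s)\cap Q_s$ has volume zero. Suppose that $x\in\partial C\cap\inte Q$ and $x\notin P$. Since $x$ is an extreme point of $C$, it lies in no $C_s$. For small $s$ it lies in $\inte Q_s$. A neighborhood of $x$ is then contained in $Q_s\setminus C_s$ and meets $C$ in a set of positive volume, a contradiction. This proves \eqref{eq:trace}, and the same inclusion holds with $P$ and $Q$ exchanged.

Now let $F$ be a facet of $P$ that crosses $\partial C$, and let $H$ be its hyperplane. The set $U:=\partial C\cap\relint F$ is a nonempty relatively open subset of the relative boundary of $C\cap H$. Projecting radially from a point of $H\cap\inte C$, we see that each $x\in U$ is a limit of points of $\partial C$ on either side of $H$. Thus $x$ is a limit of points of $\partial C\cap\inte P$, which lie in $Q$, and of points of $\partial C\setminus P$, which do not lie in $\inte Q$. Hence $U\subseteq\partial Q$.

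The set $U$ contains no segment, and $\dim H\ge2$. By Lemma \ref{lem:flat}, applied in $H$, some $x\in U$ lies on no facet hyperplane of $Q$ different from $H$. Therefore $H$ is a facet hyperplane of $Q$, and near $x$ the polytope $Q$ coincides with a half-space bounded by $H$. This is the half-space containing $P$, because $Q$ contains points of $\partial C\cap\inte P$ arbitrarily close to $x$. Finally, $Q\cap H$ contains a neighborhood of $x$ in $H$, so it crosses $\partial C$. Exchanging $P$ and $Q$ completes the proof.
\end{proof}

\begin{theoremA}
A typical $C\in\K^d_d$ has the following properties for every $N\ge d+1$.
\begin{enumerate}[(i)]
\item $\Best_\Delta(C;\F_N)$ consists of one polytope.
\item There is exactly one polytope of largest volume in $\V_N$ contained in $C$, and exactly one polytope of smallest volume in $\F_N$ containing $C$.
\end{enumerate}
\end{theoremA}

\begin{proof}
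For (i), let $C$ be strictly convex and stable. By Proposition \ref{prop:crossing}, it is enough to show that every facet $F$ of every $P\in\Best_\Delta(C;\F_N)$ crosses $\partial C$. Translating the hyperplane of $F$ by a small distance $s$ keeps the polytope in $\F_N$, and adds or removes a layer of volume $s\vol_{d-1}(F)+o(s)$.

If $F\subseteq C$, then $\relint F\subseteq\inte C$ by strict convexity. The layer added by an outward translation then lies in $C$ up to volume $o(s)$, so the error decreases. If $F\cap\inte C=\varnothing$, then $F$ meets $C$ in at most one point. The layer removed by an inward translation then lies outside $C$ up to volume $o(s)$, and again the error decreases. Both cases contradict optimality, which proves (i).

For (ii), suppose $C_m\to C$, and place the origin in $\inte C$. Then $(1-\eta_m)C\subseteq C_m\subseteq(1+\eta_m)C$ for large $m$, with $\eta_m\to0$, so the optimal volumes converge. The optimizers are uniformly bounded; in the circumscribed case this holds because they contain a fixed ball and have bounded volume. The selection theorem therefore gives existence and the conclusion of Lemma \ref{lem:usc} for both problems. By Propositions \ref{prop:klee} and \ref{prop:fort}, we may assume that $C$ is strictly convex and that both solution sets are lower semicontinuous at $C$.

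Let $P$ and $Q$ solve one of the two problems for $C$. Put $C_s:=(1-s)C+sP$, and choose solutions $Q_s$ for $C_s$ with $Q_s\to Q$. The body $C_s$ lies between $P$ and $C$ under inclusion. So $P$ is a competitor for $C_s$ and $Q_s$ is a competitor for $C$. Consequently $\vol(Q_s)=\vol(P)$, and $Q_s$ is optimal for $C$.

In the inscribed case every vertex of $Q_s$ lies on $\partial C$, since otherwise we could move it away from an interior point of $Q_s$. Strict convexity gives $C_s\cap\partial C\subseteq P$, so $Q_s\subseteq P$. In the circumscribed case every facet of $Q_s$ touches $C$. For its normal $u$ we get $h_C(u)=h_{Q_s}(u)\ge h_{C_s}(u)$, whence $h_P(u)\le h_{Q_s}(u)$, and so $P\subseteq Q_s$. In both cases $Q_s=P$ by equality of volumes, and therefore $Q=P$.
\end{proof}

Translating a facet can increase the number of vertices, so the proof of (i) does not apply to $\V_N$. We do not know whether facets that fail to cross $\partial C$ can cause non-uniqueness.

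\begin{openq}\label{q:vertices}
Does $\Best_\Delta(C;\V_N)$ consist of one polytope for a typical $C\in\K^d_d$?
\end{openq}

\subsection{The mean width and \texorpdfstring{$L_p$}{Lp} metrics}

\begin{theoremB}
Let $1\le p<\infty$. For a typical $C\in\K^d_d$ and every $N\ge d+1$, the set $\Best_{\delta_p}(C;\V_N)$ consists of one polytope.
\end{theoremB}

\begin{proof}
Let $C$ be smooth and stable, and let $P,Q\in\Best(C)$.

For $1<p<\infty$ we follow Stechkin's argument. Put $C_s:=(1-s)C+sP$, and choose $Q_s\in\Best(C_s)$ with $Q_s\to Q$. By Lemma \ref{lem:between} and the strict convexity of the $L^p$ norm, $h_{Q_s}-h_{C_s}$ is a nonnegative multiple of $h_P-h_C$ with the same norm as $h_P-h_{C_s}$. Hence $Q_s=P$, and $Q=P$.

Now let $p=1$. Put $C_s:=(1-s)C+s\conv(C\cup P)$, so that
\[
h_{C_s}=h_C+s\max\{h_P-h_C,0\},
\]
and choose $Q_s\in\Best(C_s)$ with $Q_s\to Q$. By \eqref{eq:chains}, Lemma \ref{lem:between} and continuity, $h_{C_s}$ lies everywhere between $h_C$ and $h_{Q_s}$. Thus $h_{Q_s}>h_C$ wherever $h_P>h_C$. Passing to the limit, and then exchanging $P$ and $Q$, we obtain
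\begin{equation}\label{eq:signs}
(h_P-h_C)(h_Q-h_C)\ge0\quad\text{on }\R^d.
\end{equation}

The polytope $P$ is not a point. Indeed, a point has $\delta_1$-distance at least $\int h_C$ from $C$, while a segment $S\subseteq C$ has distance $\int h_C-\int h_S<\int h_C$. Fix a vertex $v$ of $P$, and let $\Omega$ be the open convex cone of those $u\in\R^d$ for which $v$ is the only maximizer of $\ip{\cdot}{u}$ on $P$. The concave function
\[
g(u):=\ip vu-h_C(u)
\]
equals $h_P-h_C$ on $\Omega$. It cannot vanish on a segment with linearly independent endpoints $u,u'$. Otherwise $h_C(u+u')=h_C(u)+h_C(u')$, and a point of $C$ with outer normal $u+u'$ would have both $u$ and $u'$ as outer normals. In particular the zero set of $g$ has empty interior, and by concavity it is a null set.

We claim that $g$ takes both signs on $\Omega$. Let $w$ be another vertex of $P$, and replace $v$ by $v+\tau(w-v)$, for small $\tau$ of either sign. By dominated convergence, the derivative of the error at $\tau=0$ is
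\[
\int_{\Omega\cap S^{d-1}}\operatorname{sgn}(g(u))\,\ip{w-v}{u}\,du.
\]
This must vanish, and $\ip{w-v}u<0$ on $\Omega$. The claim follows.

The set $U:=\{u\in\Omega:g(u)=0\}$ is therefore a nonempty relatively open subset of the boundary of the convex set $\{g\ge0\}$. Each of its points is a limit of points of $\Omega$ with $g>0$, and of points of $\Omega$ with $g<0$. By \eqref{eq:signs},
\[
h_Q(u)=h_C(u)=\ip vu\quad\text{for all }u\in U.
\]
So $U$ is covered by the sets $(q-v)^\perp$, where $q$ runs through the vertices of $Q$. If $v$ were not one of these vertices, Lemma \ref{lem:flat} would give a ball of dimension $d-1\ge2$ in $U$. Such a ball contains a segment with linearly independent endpoints, which we have excluded. Thus every vertex of $P$ is a vertex of $Q$, and by symmetry $P=Q$.
\end{proof}

\section{The Hausdorff distance}\label{sec:hausdorff}

We now construct, near a given polytope $R$, open sets of bodies whose best approximations we can control. As in Chebyshev approximation, the control comes from errors of opposite signs that cannot all be reduced at once.

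\subsection{Pinning vertices along edges}

Let $R$ be a $d$-polytope with vertex set $V$, and let $N:=|V|$. Let $E$ be a nonempty set of edges of $R$, and let $W\subseteq V$ be the set of their endpoints. We assume that \emph{every $v\in W$ lies on at least two edges of $E$}.

We say that a vector $u$ \emph{exposes} the face of $R$ on which $\ip\cdot u$ is largest. For $e\in E$, let $m_e$ be the midpoint of $e$, and fix a unit vector $u_e$ exposing $e$. For $v\in W$ put
\[
a_v:=\frac12\sum_{e\in E,\ v\in e}u_e,\qquad \nu_v:=\frac{a_v}{|a_v|}.
\]
The vector $a_v$ exposes the intersection of the edges in the sum, which is $\{v\}$. In particular $a_v\ne0$. For small $t>0$, we push these vertices inward and the midpoints outward:
\begin{gather*}
C_t:=\conv\Big(\{v-t\nu_v:v\in W\}\cup\{m_e+tu_e:e\in E\}\cup(V\setminus W)\Big),\\
\U_t:=\{C\in\K^d_d:\dH(C,C_t)<t^2\}.
\end{gather*}
We call the listed points the \emph{generators} of $C_t$. Clearly $\dH(C_t,R)\le t$, so the nonempty open sets $\U_t$ shrink to $R$ as $t\to0$.

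There is $\beta\in(0,1)$ such that, for small $t$,
\begin{equation}\label{eq:beta}
\dist(v-t\nu_v,R)\le(1-\beta)t\quad\text{for all }v\in W.
\end{equation}
Indeed, if $w\neq v$ is another vertex, then $\ip{w-v}{\nu_v}<0$. So $|\nu_v+\sigma(w-v)|<1$ for some $\sigma>0$, and $v+t\sigma(w-v)\in R$ for small $t$.

In what follows,
\[
C\in\U_t,\qquad P\in\Best_{\dH}(C;\V_N),\qquad\epsilon:=\dH(C,P).
\]
The symbols $O$ and $o$ refer to $t\to0$ and are uniform in $C$ and $P$.

\begin{lemma}\label{lem:pin}
For small $t$, the polytope $P$ has exactly $N$ vertices $p_v=v+O(t)$, $v\in V$. Moreover,
\[
\epsilon=t+o(t)\qquad\text{and}\qquad p_v=v+o(t)\quad\text{for all }v\in W.
\]
\end{lemma}

\begin{proof}
Since $R$ is a competitor, $\epsilon\le t+t^2$, and so $\dH(P,R)\le3t$. Given $v\in V$, choose a unit vector $u$ exposing $v$. There is $c>0$ with $\ip{v-x}u\ge c|v-x|$ for all $x\in R$. Let $p_v$ be a vertex of $P$ maximizing $\ip\cdot u$, and let $x\in R$ be within $3t$ of $p_v$. Then $\ip{v-x}u\le6t$, so $|p_v-v|\le3t+6t/c$. For small $t$ these $N$ vertices are distinct, so they are all the vertices of $P$.

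For the remaining claims, consider any sequence of triples $(t,C,P)$ with $t\to0$. Pass to a subsequence along which
\[
\epsilon/t\to\lambda\le1,\qquad (p_v-v)/t\to y_v\quad(v\in V).
\]
We must show that $\lambda=1$ and that $y_v=0$ for $v\in W$.

Let $v\in W$, and let $u$ be a unit vector exposing $v$. For small $t$ we have $h_{C_t}(u)=\ip{v-t\nu_v}u$. From $\ip{p_v}u\le h_C(u)+\epsilon$ we get
\begin{equation}\label{eq:push}
\ip{y_v+\nu_v}{u}\le\lambda.
\end{equation}

Next let $e=[v,w]\in E$. The point $m_e+tu_e$ is within $\epsilon+t^2$ of a convex combination $z=\sum_{r\in V}\mu_rp_r$. The only representation of $m_e$ as a convex combination of $V$ is $(v+w)/2$. Hence $\mu_v,\mu_w\to1/2$, and the other weights tend to $0$. It follows that
\[
h_R(u_e)+t-\epsilon-t^2\le\ip z{u_e}\le h_R(u_e)+\tfrac t2\ip{y_v+y_w}{u_e}+o(t),
\]
and therefore
\begin{equation}\label{eq:pull}
\tfrac12\ip{y_v+y_w}{u_e}\ge1-\lambda.
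\end{equation}

Sum \eqref{eq:pull} over $E$, and apply \eqref{eq:push} with $u=\nu_v$. This gives
\[
0\le|E|(1-\lambda)\le\sum_{v\in W}|a_v|\ip{y_v}{\nu_v}\le(\lambda-1)\sum_{v\in W}|a_v|\le0.
\]
Thus $\lambda=1$, and $\ip{y_v}{\nu_v}=0$ for every $v\in W$. All unit vectors near $\nu_v$ expose $v$, so \eqref{eq:push} now says that $u\mapsto\ip{y_v+\nu_v}u$ has a local maximum on the sphere at $\nu_v$. Hence $y_v$ is parallel to $\nu_v$, and so $y_v=0$.
\end{proof}

\subsection{Free vertices and tight vertices}

The vertices outside $W$ can be moved without changing the error.

\begin{prop}\label{prop:free}
For small $t$, the polytope
\[
P':=\conv\big(\{p_v:v\in W\}\cup\{q_v:v\in V\setminus W\}\big)
\]
belongs to $\Best_{\dH}(C;\V_N)$ whenever $|q_v-v|\le t^2$ for all $v\in V\setminus W$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:pin}, $\dH(P',R)=o(t)$. Each $p_v$ is within $\epsilon$ of $C$, and each $q_v$ is within $2t^2<\epsilon$ of $C$. So $P'\subseteq C+\epsilon B$, and it remains to show that
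\begin{equation}\label{eq:cover}
h_C(u)-h_{P'}(u)\le\epsilon\quad\text{for all }u\in S^{d-1}.
\end{equation}

Decrease $\beta$ so that the following holds for each $e\in E$: if $|u|=1$ and $\ip u{u_e}\ge1-\beta$, then $\ip\cdot u$ is strictly larger at the endpoints of $e$ than at all other vertices of $R$. By compactness the gap is uniform. For such $u$ and small $t$, the value $h_P(u)$ is attained at some $p_v$ with $v\in W$. Then $h_{P'}(u)\ge h_P(u)$, which gives \eqref{eq:cover}.

For any other $u$, every generator $x$ of $C_t$ satisfies $\ip xu\le h_R(u)+(1-\beta)t$. For $x=v-t\nu_v$ this is \eqref{eq:beta}, for $x=m_e+tu_e$ it follows from $\ip u{u_e}<1-\beta$, and for $x\in V\setminus W$ it is trivial. Hence $h_C(u)-h_{P'}(u)\le(1-\beta)t+o(t)<\epsilon$.
\end{proof}

At the other extreme, we can force every vertex to realize the error. Suppose that $R$ is simple and that $E$ is the set of all its edges. Let $u_e$ be the normalized sum of the outer unit normals of the $d-1$ facets containing $e$. At a vertex with facet normals $n_1,\dots,n_d$, the vectors $u_e$ are positive multiples of $(n_1+\dots+n_d)-n_i$, so they form a basis of $\R^d$.

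\begin{prop}\label{prop:tight}
With these choices, and for small $t$, every vertex of $P$ is at distance exactly $\epsilon$ from $C$.
\end{prop}

\begin{proof}
Suppose that $\dist(p_{v_0},C)<\epsilon$. The graph of $R$ is connected, so there are numbers $f_{v,e}$, indexed by incident vertices and edges, such that
\[
f_{v,e}=-f_{w,e}\quad\text{for }e=[v,w],\qquad\sum_{e\ni v}f_{v,e}=-(d+1)\quad\text{for }v\ne v_0.
\]
(Send $d+1$ units of flow from $v_0$ to each other vertex along a path.) Define $b_v\in\R^d$ by $\ip{b_v}{u_e}=1+f_{v,e}$ for all $e\ni v$. These vectors depend only on $R$ and $v_0$, and they satisfy
\begin{equation}\label{eq:flow}
\tfrac12\ip{b_v+b_w}{u_e}=1\quad\text{for }e=[v,w],\qquad\ip{b_v}{\nu_v}<0\quad\text{for }v\ne v_0.
\end{equation}
Put $P_\tau:=\conv\{p_v+\tau b_v:v\in V\}$. We show that, if $t$ is small, then $\dH(C,P_\tau)<\epsilon$ for all sufficiently small $\tau>0$. This contradicts optimality.

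First consider the vertices. If $\dist(p_v,C)<\epsilon$, the same holds for $p_v+\tau b_v$ when $\tau$ is small. Otherwise $v\neq v_0$. Let $c$ be the point of $C$ nearest to $p_v$, and let $c'\in C$ be within $t^2$ of $v-t\nu_v$. By convexity of $C$ and Lemma \ref{lem:pin},
\[
|c-c'|^2\le|p_v-c'|^2-|p_v-c|^2=o(t^2).
\]
Hence $(p_v-c)/\epsilon=\nu_v+o(1)$, and \eqref{eq:flow} gives $|p_v+\tau b_v-c|<\epsilon$ for small $\tau>0$.

Now let $x\in C$. If $\dist(x,P)\le\epsilon-t^2$, then $\dist(x,P_\tau)<\epsilon$ for small $\tau$, uniformly in $x$. Otherwise let $z=\sum\mu_vp_v$ be the point of $P$ nearest to $x$, and put $u:=(x-z)/|x-z|$. Choose $x'\in C_t$ within $t^2$ of $x$. Since $\dH(P,R)=o(t)$ and $\ip xu-h_P(u)=|x-z|$, we have
\[
\ip{x'}u-h_R(u)=t+o(t),
\]
uniformly in $x$. The function $\ip\cdot u-h_R(u)$ is at most $(1-\beta)t$ at the generators $v-t\nu_v$, and at most $t\ip{u_e}u$ at the generator $m_e+tu_e$. The $u_e$ are distinct unit vectors. So there is an edge $e$ with $u=u_e+o(1)$, and in any representation of $x'$ as a convex combination of generators, $m_e+tu_e$ has weight $1-o(1)$.

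Thus $z=m_e+o(1)$, and the weights $\mu_v$ are $1/2+o(1)$ at the two endpoints of $e$. By \eqref{eq:flow}, the vector $b:=\sum\mu_vb_v$ satisfies $\ip bu\ge1/2$ for small $t$. As $z+\tau b\in P_\tau$,
\[
\dist(x,P_\tau)^2\le|x-z-\tau b|^2\le\epsilon^2-\tau(\epsilon-t^2)+\tau^2\max_v|b_v|^2,
\]
which is less than $\epsilon^2$ for small $\tau>0$.
\end{proof}

\begin{theoremC}
A typical $C\in\K^d_d$ has both of the following properties.
\begin{enumerate}[(i)]
\item For infinitely many $N$, the set $\Best_{\dH}(C;\V_N)$ contains a polytope with $N$ vertices that remains a best approximation under all sufficiently small displacements of $N-3$ of its vertices.
\item For infinitely many $N$, the set $\Best_{\dH}(C;\V_N)$ consists of one polytope.
\end{enumerate}
Moreover, for each $N\ge d+1$, the non-uniqueness in (i) occurs on a nonempty open subset of $\K^d_d$.
\end{theoremC}

\begin{proof}
Let $R$ be a simplicial $d$-polytope with $N$ vertices, and let $E$ consist of the three edges of one of its $2$-faces. By Proposition \ref{prop:free}, the non-uniqueness in (i) holds on $\U_t$ for small $t$. Such $R$ exist for every $N\ge d+1$, which gives the last assertion. For each $M$, the simplicial polytopes with at least $M$ vertices are dense in $\K^d_d$. The corresponding sets $\U_t$ therefore have a dense open union, and intersecting these unions over $M$ proves (i).

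Simple polytopes with at least $M$ vertices are also dense. By the same reasoning and Proposition \ref{prop:tight}, a typical $C$ has infinitely many $N$ with the following property: every element of $\Best_{\dH}(C;\V_N)$ has exactly $N$ vertices, all at distance $\epsilon$ from $C$, where $\epsilon>0$ is the optimal error. Fix such an $N$. We may also assume that $C$ is strictly convex and stable.

Let $P,Q\in\Best(C)$, put $C_s:=(1-s)C+sP$, and choose $Q_s\in\Best(C_s)$ with $Q_s\to Q$. By Lemma \ref{lem:between}, $Q_s\in\Best(C)$ and $\dH(C_s,Q_s)=(1-s)\epsilon$. For each vertex $q$ of $Q_s$ there is thus a unit vector $u$ with
\[
h_C(u)+\epsilon=\ip qu\le(1-s)h_C(u)+sh_P(u)+(1-s)\epsilon.
\]
This gives $h_P(u)\ge h_C(u)+\epsilon$. Now $P$ is contained in the strictly convex body $C+\epsilon B$, whose only point with outer normal $u$ is $q$. Hence $q$ is a vertex of $P$. Both polytopes have $N$ vertices, so $Q_s=P$, and then $Q=P$. This proves (ii).
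\end{proof}

\subsection{A free facet}

To treat $\F_N$, we pin all facets but one. We first find suitable polytopes.

\begin{lemma}\label{lem:dense}
For every $M$, the following polytopes are dense in $\K^d_d$: simple $d$-polytopes with facets $F_0,\dots,F_{N-1}$, where $N\ge M$, such that for each $i\ge1$ the vertices of $F_i$ outside $F_0$ affinely span the hyperplane of $F_i$.
\end{lemma}

\begin{proof}
Simple polytopes with at least $M$ facets are dense. Truncating a vertex preserves simplicity and can be done arbitrarily close to the vertex. Since $d\ge3$, a facet that has lost a vertex in this way is not a simplex. Truncate one vertex, creating a facet $G$, and then truncate one vertex of $G$. If $w$ is one of the remaining original vertices of $G$, then no facet containing $w$ is a simplex.

Let $F$ be a facet containing $w$. If its other vertices did not span its hyperplane, $F$ would be a pyramid with apex $w$. A simple pyramid is a simplex, so this is impossible. Now truncate $w$, and call the new facet $F_0$.
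\end{proof}

\begin{theoremD}
For a typical $C\in\K^d_d$, the set $\Best_{\dH}(C;\F_N)$ contains a continuum of polytopes for infinitely many $N$.
\end{theoremD}

\begin{proof}
Let $R$ be as in Lemma \ref{lem:dense}. As in the proof of Theorem C, it suffices to find open sets arbitrarily close to $R$ on which the conclusion holds for this $N$.

Let $n_i$ be the outer unit normal of $F_i$, put $h_i:=h_R(n_i)$, and let $T$ be the set of vertices outside $F_0$. For $i\ge1$, the average $c_i$ of the points of $T\cap F_i$ lies in $\relint F_i$. Choose any $c_0\in\relint F_0$. Fix $\rho>0$ so that, for every $i$, the closed $(d-1)$-ball $D_i$ of radius $\rho$ about $c_i$ in the hyperplane of $F_i$ lies in $\relint F_i$, and $c_i-\rho n_i\in R$. For $v\in T$, the vector $a_v:=\sum_{F_i\ni v}n_i$ exposes $v$; put $\nu_v:=a_v/|a_v|$. In this proof we define
\[
C_t:=\conv\Big(F_0\cup\{v-t\nu_v:v\in T\}\cup\bigcup_{i\ge1}(D_i+tn_i)\Big).
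\]
Then $\dH(C_t,R)\le t$. Let $\dH(C,C_t)<t^2$. Every competitor at least as good as $R$ is within $3t$ of $R$, so for small $t$ the selection theorem provides some $P\in\Best_{\dH}(C;\F_N)$. It satisfies $\epsilon:=\dH(C,P)\le t+t^2$ and $\dH(P,R)\le3t$.

\emph{Step 1: locating the facets of $P$.} The point $c_i+4tn_i$ is not in $P$, so it violates a facet inequality $\ip xn\le h_P(n)$ with $|n|=1$. Hence $h_R(n)\le\ip{c_i}n+7t$. Testing this on $D_i$ and on $c_i-\rho n_i$ gives
\[
\rho\,\big|n-\ip n{n_i}n_i\big|\le7t,\qquad-\rho\ip n{n_i}\le7t.
\]
So $n=n_i+O(t)$ and $h_P(n)=h_i+O(t)$. For small $t$ these $N$ facets are distinct, and therefore
\[
P=\bigcap_{i=0}^{N-1}H_i,\qquad H_i=\{x:\ip x{n_i}\le h_i+tg_i(x)\},
\]
where the $g_i$ are affine functions with coefficients $O(1)$. Because $R$ is simple, $P$ has the combinatorial type of $R$. Its vertex $p_v=v+O(t)$ corresponding to $v$ satisfies
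\begin{equation}\label{eq:vertex}
\ip{p_v-v}{n_i}=tg_i(v)+O(t^2)\quad\text{whenever }v\in F_i.
\end{equation}

\emph{Step 2: pinning.} We claim that
\begin{equation}\label{eq:facetpin}
\epsilon=t+o(t),\qquad\max_{F_i}|g_i|=o(1)\quad\text{for }i\ge1.
\end{equation}
Along any sequence with $t\to0$, pass to a subsequence on which $\epsilon/t\to\lambda\le1$ and each $g_i$ converges to an affine function $\gamma_i$. For $i\ge1$ and $x\in D_i$, the point $x+tn_i$ is within $\epsilon+t^2$ of $P\subseteq H_i$. This gives
\[
\gamma_i\ge1-\lambda\ge0\quad\text{on }D_i.
\]
For $v\in T$ and small $t$ we have $h_{C_t}(\nu_v)=\ip v{\nu_v}-t$. The inequality $\ip{p_v}{\nu_v}\le h_C(\nu_v)+\epsilon$ and \eqref{eq:vertex} then give $\sum_{F_i\ni v}\gamma_i(v)\le(\lambda-1)|a_v|$. Summing over $T$, we find
\[
\sum_{i\ge1}|T\cap F_i|\,\gamma_i(c_i)\le(\lambda-1)\sum_{v\in T}|a_v|\le0.
\]
Hence $\lambda=1$ and $\gamma_i(c_i)=0$ for $i\ge1$. An affine function that is nonnegative on $D_i$ and zero at its center vanishes on $F_i$. This proves \eqref{eq:facetpin}.

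\emph{Step 3: moving the remaining facet.} For $|\tau|\le t^2$ put
\[
\Sigma:=\bigcap_{i\ge1}H_i,\qquad P':=\Sigma\cap\{x:\ip x{n_0}\le h_0+\tau\}.
\]
For small $t$ this polytope has the combinatorial type of $R$, and different $\tau$ give different polytopes. By \eqref{eq:facetpin}, each of its vertices is within $o(t)$ of the corresponding vertex of $R$, so $\dH(P',R)=o(t)$. The vertices corresponding to $T$ are vertices of $P$. The others are within $o(t)$ of $F_0\subseteq C_t$. Thus $P'\subseteq C+\epsilon B$.

Conversely, let $x\in C$, and let $z$ be the point of $P'$ nearest to $x$. If $\ip z{n_0}<h_0+\tau$, then $z$ is a local, hence global, minimizer of the distance from $x$ on $\Sigma$. Since $P\subseteq\Sigma$, we get $|x-z|\le\dist(x,P)\le\epsilon$.

Otherwise $\ip x{n_0}\ge h_0-O(t)$, because $|x-z|\le\dH(C,P')=O(t)$. Choose $x'\in C_t$ within $t^2$ of $x$, and write $x'=(1-\mu)a+\mu b$. Here $a\in F_0$, and $b$ lies in the convex hull of the points $v-t\nu_v$ and the balls $D_i+tn_i$. For small $t$ we have $\ip b{n_0}\le h_0-c$, with a fixed $c>0$, so $\mu=O(t)$. Consequently $\dist(x',R)\le\mu\dist(b,R)=O(t^2)$, and $|x-z|=o(t)<\epsilon$.

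We conclude that $\dH(C,P')\le\epsilon$ for small $t$, for every $C$ with $\dH(C,C_t)<t^2$ and every $|\tau|\le t^2$. All these polytopes $P'$ are therefore best approximations of $C$.
\end{proof}

\end{document}
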